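# A single-dimer proof of the Kenyon–Pemantle formula for the hexahedron recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Pemantle proved that the hexahedron recurrence is solved by a weighted sum over taut double-dimer configurations. We give a short, self-contained proof that uses no urban renewal and no case analysis of double-dimer configurations. The recurrence is rewritten in a symmetric form, and that form is read off from seven ordinary matchings of one 12-vertex graph. We also prove that the sum is finite and that its monomials are distinct.

## 1. The theorem

**The recurrence.** A *label* is a point of $\mathbb Z^3$ or the centre of a unit lattice square. Let $A$ be a function on labels. For a unit cube with bottom vertex $v$, and $\{i,j,k\}=\{1,2,3\}$, write

$$a=A(v),\quad p_i=A(v+e_i),\quad q_i=A(v+e_j+e_k),\quad a'=A(v+e_1+e_2+e_3).$$

Let $x_i$ and $y_i$ be the values on the lower and upper faces perpendicular to $e_i$. Put

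$$X=x_1x_2x_3,\quad Y=y_1y_2y_3,\quad P=p_1p_2p_3,\quad Q=q_1q_2q_3 .$$

The *hexahedron recurrence* determines $y_1,y_2,y_3,a'$ from the other ten values:

$$a\,x_iy_i=X+P+a\,p_iq_i\qquad(i=1,2,3),\tag{1}$$

$$a'a^2X=X^2+X\Big(2P+a\sum_i p_iq_i\Big)+\prod_i\,(p_jp_k+a\,q_i).\tag{2}$$

**The graphs.** Let $U_0=(-\infty,0]^3$. A *solid* is a downward closed union $U$ of unit lattice cubes, obtained from $U_0$ by removing finitely many cubes. If we put these back in order of height, the recurrence expresses $A(0,0,0)$ as a rational function of the values on $\partial U$. The *height* of a point is the sum of its coordinates.

The surface $\partial U$ is a topological plane tiled by unit squares. The graph $\Gamma(U)$ is drawn on it as follows.

- In each square, put a vertex halfway between the centre and the midpoint of each side. Join these four vertices into a quadrilateral.
- Across each side shared by two squares, join the two corresponding vertices by an edge, called a *leg*.

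This graph has a quadrilateral face for each square, and a $2k$-gon for each lattice point lying on $k$ squares. So it is bipartite, and its faces are the labels on $\partial U$. We write $L(f)$ for the length of a face $f$ and $A_f$ for its value.

A *double-dimer configuration* $m$ gives each edge a multiplicity $0$, $1$ or $2$, with sum $2$ at each vertex. It consists of doubled edges, loops and bi-infinite paths. Let $\ell(m)$ be the number of loops, and let $d(m;f)$ be the sum of the multiplicities around $f$.

**The configuration $m_0$.** The surface $\partial U_0$ consists of three *walls* meeting along three half-axes. A leg crossing a half-axis is an *axis leg*. Every edge of $\Gamma(U_0)$ changes the height by $0$ or $\frac12$. The configuration $m_0$ consists of the axis legs and all edges that change the height, each taken once. Thus it contains all legs and two opposite edges of each quadrilateral.

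Each vertex has exactly one descending edge, and either one ascending edge or an axis leg. So $m_0$ is a disjoint union of paths, one through each axis leg. From that leg the path descends forever in both directions, in two different walls. The count $d(m_0;f)$ is $2$ on quadrilaterals, $6$ on octagons, and $3$ on the hexagon at the origin.

A double-dimer configuration on $\Gamma(U)$ is *taut* if it agrees with $m_0$ outside a bounded set and joins the infinite rays in the same pairs as $m_0$ does. Its weight is

$$\operatorname{wt}(m)=2^{\ell(m)}\prod_f A_f^{\,L(f)-2-d(m;f)} .$$

Only finitely many exponents are nonzero, and $\operatorname{wt}(m_0)=A(0,0,0)$.

**Theorem** (Kenyon and Pemantle [4]). *For every solid $U$, the graph $\Gamma(U)$ has finitely many taut configurations, and*

$$A(0,0,0)=\sum_{m\text{ taut on }\Gamma(U)}\operatorname{wt}(m).\tag{3}$$

*Distinct taut configurations give distinct Laurent monomials.*

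Formula (3) is Theorem 4.1 of [4]; we follow the arXiv version throughout. The last sentence is the bijection stated in the introduction of [4]. In particular, $A(0,0,0)$ is a Laurent polynomial in the initial values, and it equals $\sum_m2^{\ell(m)}$ when they are all $1$. Translation gives the formula at every other lattice point.

## 2. Previous work and what is new

The only earlier proof I know is that of [4]. It follows Speyer's urban renewal method for the octahedron recurrence [10]. It is an induction on the removed cubes, with four ingredients:

1. The change in $\Gamma(U)$ caused by one cube is factored into six urban renewals, with vertex splittings and contractions.
2. The six changes of variables are composed and found to give (1)–(2). This computation is left to the reader.
3. Double-dimer weights are shown to be invariant under urban renewal by checking seven types of boundary connection. Two of these are written out.
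4. The base case is that $m_0$ is the only taut configuration on $\Gamma(U_0)$. This, and the finiteness of the sum, are stated without proof.

There is related later work. Bobenko and Schief [1] identified the recurrence with an evolution of matrix minors, and Leaf [8] noted that it is reversible. Melotti [9] solved Kashaev's specialization using a cube-flip identity for a two-colour loop model. Elkin, Musiker and Wright [3] gave double-dimer formulas for twists of certain Grassmannian cluster variables.

The proof below keeps the induction on cubes and the edge weights of [4], and **removes ingredients 1–3**. The new step is Lemma 3, a direct identity for *single* dimers across a whole cube. It requires four sums, with $2$, $3$, $1$ and $1$ terms. Only one side needs computing, because the other follows by reflecting the cube.

The passage from single to double dimers is a general superposition lemma with no cases (Lemma 1). That lemma is known, and its short proof is included.

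We also prove ingredient 4, by counting edges, and the distinctness of the monomials, which the proof of (3) in [4] does not address. No result from the literature is assumed.

## 3. Superposition

A *network* is a finite bipartite graph drawn in a disc, with positive edge weights $\nu$. Some vertices, the *terminals*, lie on the boundary and are numbered in cyclic order. The weight of a matching is the product of its edge weights.

For a set $S$ of terminals, let $Z(S)$ be the total weight of the matchings that cover exactly the non-terminals and the vertices of $S$. For a pairing $\pi$ of $S$, let

$$D(\pi)=\sum_m 2^{\ell(m)}\prod_e\nu(e)^{m(e)} .$$

Here $m$ runs over the edge multiplicities with sum $2$ at non-terminals, $1$ on $S$ and $0$ at the other terminals, whose paths join $S$ according to $\pi$. The paths are disjoint, so only noncrossing pairings occur.

**Lemma 1.** *Take two networks with the same terminals, coloured in the same way, and with partition functions $Z,D$ and $Z',D'$. Let $\kappa>0$.*

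*(a) If $Z(\emptyset)\ne0$ and $Z'(S)=\kappa Z(S)$ whenever $|S|\le2$, then $Z'(S)=\kappa Z(S)$ for all $S$.*

*(b) If $Z'(S)=\kappa Z(S)$ for all $S$, then $D'(\pi)=\kappa^2D(\pi)$ for all $\pi$.*

Part (a) is graphical condensation, in the Pfaffian form found in Kuo [6] and Ciucu [2]. Part (b) is due to Kenyon and Wilson [5] and Lam [7].

*Proof.* Fix $S$, let $W$ be its set of white vertices, and let $I\subseteq S$. Superpose a matching counted by $Z(I)$, directed from black to white, and a matching counted by $Z(S\setminus I)$, directed from white to black. The result is a configuration with directed loops and paths, whose paths start at the points of the symmetric difference $I\triangle W$. This is a bijection, and each loop has two directions. Hence

$$Z(I)\,Z(S\setminus I)=\sum_\pi D(\pi),\tag{4}$$

summed over the noncrossing pairings of $S$ in which each pair has exactly one element in $I\triangle W$. The same formula holds in the second network.

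(a) Let $S=\{s_1<\dots<s_r\}$ with $r\ge3$, and put $I_j=\{s_1\}\triangle\{s_j\}$. Suppose a noncrossing $\pi$ pairs $s_j$ with $s_k$. Then $j-k$ is odd. Also $I_j\triangle I_k=\{s_j,s_k\}$, so $\pi$ occurs in (4) for $I_j$ exactly when it occurs for $I_k$. All terms therefore cancel in

$$\sum_{j=1}^r(-1)^jZ(I_j)\,Z(S\setminus I_j)=0 .$$

The first term is $-Z(\emptyset)Z(S)$, and the others involve sets of sizes $2$ and $r-2$. Induction on $r$ proves (a).

(b) Let $O(\pi)$ consist of the smaller element of each pair of $\pi$. A noncrossing pairing of $S$ is determined by $O(\pi)$, by matching parentheses. Apply (4) with $I=O(\pi)\triangle W$. The pairing $\pi$ occurs in the sum.

If another pairing $\rho$ occurs, then $O(\pi)$ contains one element of each pair of $\rho$, and not always the smaller one. So the elements of $O(\rho)$ have a smaller sum than those of $O(\pi)$. Induction on this sum proves (b). ∎

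## 4. One cube

In this section and the next, $A$ takes positive real values.

**Lemma 2.** *If (1) and (2) hold, there is a number $T$ such that*

$$aT=X+P,\qquad x_iy_i=T+p_iq_i,\qquad a'T=Y+Q.\tag{5}$$

*Proof.* Define $T$ by the first equation. The second is then (1). Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $p_1q_1,p_2q_2,p_3q_3$. The product in (2) is $P^2+aP\sigma_1+a^2\sigma_2+a^3Q$. Dividing (2) by $a^2$ therefore gives

$$a'X=T^2+\sigma_1T+\sigma_2+aQ .$$

Multiply by $T$ and use $aT=P+X$:

$$a'TX=\prod_i(T+p_iq_i)+XQ=X(Y+Q).\qquad∎$$

Give the edge of $\Gamma(U)$ between faces $f$ and $g$ the weight $\nu=1/(A_fA_g)$. Any disc made of squares of $\partial U$ now carries a network, namely the subgraph induced on the vertices in those squares. Its terminals are the vertices whose legs leave the disc.

Let $H$ be the network of the three lower faces of a cube, and $H'$ that of the three upper faces. These two discs have the same boundary hexagon, so we identify their six terminals. Here is $H$ with its face values. The two ends of the bottom line are joined, and the terminals $1,\dots,6$ are $t_1,\dots,t_6$.

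```
        q1              q2              q3
    t1------t2      t3------t4      t5------t6
 p2 |   x1  |   p3  |   x2  |   p1  |   x3  |  p2
----u1------u2------u3------u4------u5------u6----
                        a
```

Reflection in the centre of the cube carries $H$ to $H'$, and terminal $r$ to terminal $r+3$ modulo $6$. It exchanges $a\leftrightarrow a'$, $p_i\leftrightarrow q_i$ and $x_i\leftrightarrow y_i$. The terminals alternate in colour in both networks, so we may colour them alike.

**Lemma 3.** *Assume (1) and (2). Put $\lambda=a^2XP$ and $\lambda'=a'^2YQ$. Then $\lambda Z_H(S)=\lambda'Z_{H'}(S)$ for every $S$.*

*Proof.* Since $Z_H(\emptyset)>0$, Lemma 1(a) lets us assume $|S|\le2$. Both sides vanish unless $S$ has equally many black and white vertices. Up to cyclic permutation of the coordinates, which sends terminal $r$ to $r+2$, four sets remain.

| $S$ | matchings of $H$ | $\lambda Z_H(S)$ |
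|---|---|---|
| $\emptyset$ | the two matchings of the hexagon $u_1\cdots u_6$ | $\dfrac{P+X}{a}=T$ |
| $\{1,2\}$ | $t_1t_2$ with either of those two; or $t_1u_1,\ t_2u_2,\ u_3u_4,\ u_5u_6$ | $\dfrac{T}{x_1q_1}+\dfrac{p_1}{x_1}=\dfrac{y_1}{q_1}$ |
| $\{4,5\}$ | $t_4u_4,\ t_5u_5,\ u_6u_1,\ u_2u_3$ | $\dfrac{x_1}{p_1}$ |
| $\{1,4\}$ | $t_1u_1,\ t_4u_4,\ u_2u_3,\ u_5u_6$ | $1$ |

The reflection preserves the system (5), with the same $T$. So the reflected table computes $\lambda'Z_{H'}$. But the reflection fixes the first and last values and exchanges the middle two, and it does the same to the sets $S$. The two tables therefore agree. ∎

## 5. Proof of the formula

It suffices to prove (3) for positive initial values. All values produced by the recurrence are then positive.

Choose $n\ge1$ so that the removed cubes lie in $(-n,0]^3$. For a solid $V$ with $U\subseteq V\subseteq U_0$, let $G_V$ be the network of the disc $\partial V\cap[-n,0]^3$. Its $6n$ terminals, and the graph outside it, do not depend on $V$.

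A descending ray of $m_0$ never returns to this disc after leaving it. So $m_0$ meets $G_{U_0}$ in $3n$ paths, one through each of its $3n$ axis legs. Let $\pi$ be the resulting pairing of the terminals.

Let $\Omega_n(V)$ be the set of taut configurations on $\Gamma(V)$ that agree with $m_0$ on all edges outside $G_V$. Their restrictions to $G_V$ are exactly the configurations counted by $D_{G_V}(\pi)$. Hence

$$F_n(V):=\sum_{m\in\Omega_n(V)}\operatorname{wt}(m)=C(V)\,D_{G_V}(\pi),\qquad C(V)=\prod_fA_f^{\,L(f)-2-d_{\rm out}(f)},$$

where $d_{\rm out}(f)$ counts the edges of $m_0$ on $f$ that lie outside $G_V$.

**Step 1: adding a cube does not change $F_n$.** Let $V'$ be $V$ with one cube added. Then $G_{V'}$ is $G_V$ with $H$ replaced by $H'$. Fix the edges of a matching outside $H$, and apply Lemma 3 to the set of terminals of $H$ that remain to be covered. Summing gives $\lambda Z_{G_V}(S)=\lambda'Z_{G_{V'}}(S)$ for all $S$. By Lemma 1(b),

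$$\lambda^2D_{G_V}(\pi)=\lambda'^2D_{G_{V'}}(\pi).$$

The hexagon $a$ and the quadrilaterals $x_i$ are replaced by the hexagon $a'$ and the quadrilaterals $y_i$. Each face $p_i$ loses two edges, and each face $q_i$ gains two. Thus

$$\frac{C(V')}{C(V)}=\frac{a'^4Y^2Q^2}{a^4X^2P^2}=\frac{\lambda'^2}{\lambda^2},$$

and $F_n(V')=F_n(V)$.

**Step 2: $\Omega_n(U_0)=\{m_0\}$.** Let $m\in\Omega_n(U_0)$. Each of its $3n$ disjoint paths in $G_{U_0}$ joins two different walls, so it uses an axis leg. There are only $3n$ axis legs, so each path uses exactly one and all are used. Deleting them leaves $6n$ disjoint paths from the terminals to the ends of the axis legs.

The total height $h$ gained by these paths does not depend on $m$, since the sets of starting and finishing points do not. Each edge gains at most $\frac12$. So the paths have at least $2h$ edges in total, with equality exactly when every edge ascends.

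For $m_0$ equality holds, and its $6n$ paths cover every vertex. Hence no $6n$ disjoint paths in $G_{U_0}$ have more than $2h$ edges. So equality also holds for $m$. Its paths therefore use only edges of $m_0$, and equally many of them, which forces $m=m_0$.

**Step 3: conclusion.** Steps 1 and 2 give

$$F_n(U)=F_n(U_0)=\operatorname{wt}(m_0)=A(0,0,0)$$

for all large $n$. The sets $\Omega_n(U)$ increase with $n$, and their union is the set of all taut configurations. When all initial values are $1$, every weight is at least $1$, so this identity bounds $|\Omega_n(U)|$ independently of $n$. The union is therefore finite and equals $\Omega_n(U)$ for large $n$. This proves (3). ∎

## 6. The monomials are distinct

Suppose taut configurations $m$ and $m'$ give the same monomial. Then $\delta=m-m'$ has finite support, and it sums to zero at every vertex and around every face.

Add the conditions at two opposite vertices of a quadrilateral, and subtract the condition for that face. This shows that $\delta$ takes opposite values on opposite legs. Passing repeatedly to the opposite leg follows an infinite staircase of squares, so $\delta$ vanishes on all legs. Around each quadrilateral, its values therefore have the form $\tau,-\tau,\tau,-\tau$.

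Fix a square of $\partial U$, say perpendicular to $e_3$, with highest corner $w$. Add the face conditions at all lattice points $v\in\partial U$ with $v_1\ge w_1$ and $v_2\ge w_2$. Each square contributes one quadrilateral edge for each of its corners in this region.

The fixed square has one such corner and contributes $\pm\tau$. No parallel square of $\partial U$ lies directly above or below it. So every other square has no corners, two adjacent corners, or all four corners in the region, and contributes $0$. Hence $\tau=0$ for every square, and $m=m'$. This completes the proof of the theorem. ∎

## Appendix: agreement of the two definitions of $m_0$

In [4], $m_0$ is defined by a figure, and the text records its face counts $2$, $6$ and $3$. These counts determine the configuration, so it is the one defined in Section 1. The following check is needed only for this comparison.

In a square, let $b,b'$ be the multiplicities of the legs at the two upper vertices, and let $k$ be that of the edge joining these vertices. The two vertex conditions and the count $2$ give $b+b'+k\ge2$. If $b=b'=1$ and $k=0$, the quadrilateral and its four legs agree with our $m_0$.

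Now visit the lattice points in order of decreasing height. At each one, consider the squares whose highest corner it is.

- At the origin, the count $3$ and the three inequalities force each $k=0$ and each leg to be single.
- At another point of an axis, the higher squares already contribute $5$. So $b+k+k'=1$, with $b+k\ge1$ and $b+k'\ge1$. Thus $b=1$ and $k=k'=0$.
- Inside a wall, the higher squares already contribute $6$, including all four legs. Thus $k=0$.
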